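\documentclass[12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\RM}{{\rm RM}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{On the Smallest PMEPR of Cosets of the Generalized First-Order Reed--Muller Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Golay cosets of the generalized first-order Reed--Muller code $\RM_q(1,m)$ have peak-to-mean envelope power ratio (PMEPR) at most $2$. Schmidt conjectured that no coset does better when $4$ divides $q$, at least for small $m$. We show that the Golay cosets are asymptotically optimal as the alphabet grows. For unrestricted phases the smallest PMEPR is exactly $2$ for every $m$, and every coset of $\RM_q(1,m)$ has PMEPR at least $2-O((1+\log m)/q^2)$. We also prove lower bounds that hold for all lengths at once: $7/6$ for every even $q$, $5/4$ for $q\ge4$, and $1.79$ for all sufficiently large $q$. Thus cosets, unlike individual sequences, cannot have an almost constant envelope. Along the way we determine the Sidon constant of the multi-affine monomials and show that the multivariate merit factor of every generalized Boolean function is less than $6$.
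\end{abstract}

\section{Introduction}

The main drawback of orthogonal frequency-division multiplexing (OFDM) is the large peak-to-mean envelope power ratio (PMEPR) of its signals. Block coding across the subcarriers can lower the PMEPR and correct errors at the same time. The best-known codes of this kind are due to Davis and Jedwab \cite{Davis1999} and Paterson \cite{Paterson2000}. They are unions of cosets of the generalized first-order Reed--Muller code $\RM_q(1,m)$, which makes them easy to encode and decode. At their core are $m!/2$ cosets of Golay sequences \cite{Golay1961}, all of which have PMEPR at most $2$.

Many further cosets with low PMEPR have been constructed, in particular from complementary sets \cite{Paterson2000} and from near-complementary pairs \cite{Schmidt2006}. None of these constructions guarantees a PMEPR below $2$, and one may ask whether this is a limitation of the methods or of the cosets. For individual sequences the value $2$ is no barrier. Kahane \cite{Kahane1980} found unimodular sequences whose PMEPR tends to $1$, and a recent preprint \cite{OpenAI2026} does the same for binary sequences.

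Lower bounds for second-order cosets with binary representatives appear in \cite{Cammarano1999}, \cite{Paterson2000}. For arbitrary representatives much less is known. Schmidt \cite{Schmidt2006} bounded the PMEPR of a coset by a Walsh--Hadamard transform. He deduced that it is at least $2$ when $q=2$ and $m\le7$ is odd (see also \cite{Schmidt2006b}). Using a theorem of Riera and Parker \cite{Riera2006}, he also showed that it exceeds $1$ when $4$ divides $q$. In the latter case he conjectured that the PMEPR is at least $2$, at least for small $m$. We know of no earlier bound, valid for all cosets, that stays away from $1$ as $m$ grows.

In this paper we prove the conjectured bound up to an error that vanishes with the alphabet size. Let $\gamma_q(m)$ be the smallest PMEPR of a coset of $\RM_q(1,m)$. Our main result is that, for all even $q\ge4$ and all $m\ge1$,
\begin{equation}
\label{eqn:main}
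2-\frac{\pi^2(2\ln m+3)}{q^2}\le\gamma_q(m)\le2 .
\end{equation}
The length is $n=2^m$, so the error is of order $(\log\log n)/q^2$. For unrestricted phases there is no error at all. The exact bound $2$ for a fixed $q$ is not proved here.

The paper is organized as follows. Section \ref{sec:prelim} expresses the PMEPR of a coset as the maximum of a multi-affine polynomial. Section \ref{sec:torus} settles the case of unrestricted phases. The tool is the method of conditional expectations \cite{Alon2016}, together with the observation that a variable on the unit circle can serve two objectives at once. In Section \ref{sec:finite} we adapt the argument to finite alphabets and prove (\ref{eqn:main}), as well as a bound that is stronger at practical lengths. Section \ref{sec:uniform} gives bounds that do not depend on $m$, and an upper bound on the multivariate merit factor of \cite{Gulliver2005}, \cite{Parker2005}. Section \ref{sec:examples} contains examples, and Section \ref{sec:conclusion} lists open problems.

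\section{Notation and Preliminaries}
\label{sec:prelim}

Throughout, $q$ is an even positive integer, $m\ge1$, $n=2^m$, $\ii=\sqrt{-1}$, and $\xi=\ee^{2\pi\ii/q}$. We write $\T$ for the unit circle and $\U_q$ for the group of $q$th roots of unity. Integrals are taken with respect to the uniform probability measure. We put $H_r=1+1/2+\cdots+1/r$, with $H_0=0$.

\subsection{Cosets and Their PMEPR}

A function $f:\{0,1\}^m\to\Z_q$ determines the word of length $n$ that has entry $\xi^{f(x)}$ in position $\sum_l x_l2^l$. The complex envelope of a word $(a_0,\dots,a_{n-1})$ is, up to a unimodular factor,
\[
S(\theta)=\sum_{t=0}^{n-1}a_t\ee^{2\pi\ii t\theta},
\]
and its PMEPR is $\max_\theta|S(\theta)|^2/n$. The coset of $\RM_q(1,m)$ represented by $f$ consists of the words of the functions $f(x)+w\cdot x+w'$, where $w\in\Z_q^m$ and $w'\in\Z_q$. The PMEPR of a coset is the largest PMEPR of its words.

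\subsection{Multi-Affine Polynomials}

A polynomial $P(z)=\sum_{x\in\{0,1\}^m}p_xz^x$, where $z^x=z_0^{x_0}\cdots z_{m-1}^{x_{m-1}}$, is called \emph{multi-affine}. For any polynomial $P$ we write $\|P\|^2=\int_{\T^m}|P|^2$, which is the sum of the squared moduli of its coefficients.

\begin{definition}
A multi-affine polynomial is \emph{equimodular} if $|p_x|=2^{-m/2}$ for all $x$. We put
\[
\Sigma_q=\{z\in\T^m: z_{l+1}^q=z_l^{2q}\ \text{for}\ 0\le l\le m-2\}
\]
and define
\[
K_q(P)=\max_{\U_q^m}|P|^2,\qquad \Gamma_q(P)=\max_{\Sigma_q}|P|^2,\qquad \Gamma_\infty(P)=\max_{\T^m}|P|^2 .
\]
\end{definition}

Since $\U_q^m\subseteq\Sigma_q\subseteq\T^m$, we have $K_q\le\Gamma_q\le\Gamma_\infty$. With $f$ we associate the equimodular polynomial $P_f(z)=2^{-m/2}\sum_x\xi^{f(x)}z^x$.

\begin{lemma}
\label{lem:coset}
The coset represented by $f$ has PMEPR $\Gamma_q(P_f)$.
\end{lemma}
\begin{IEEEproof}
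The word of $f(x)+w\cdot x+w'$ satisfies $|S(\theta)|^2/n=|P_f(z)|^2$, where
\begin{equation}
\label{eqn:param}
z_l=\xi^{w_l}\ee^{2\pi\ii2^l\theta},\qquad 0\le l<m.
\end{equation}
These points lie in $\Sigma_q$. Conversely, let $z\in\Sigma_q$ and write $z_0=\ee^{2\pi\ii\theta}$. Induction gives $z_l^q=z_0^{q2^l}$, so $z$ has the form (\ref{eqn:param}).
\end{IEEEproof}

The quantity $K_q(P_f)$ is the peak-to-average power ratio under the $q$-ary Walsh--Hadamard transform, as defined in \cite{Schmidt2006}. The quantity $\Gamma_\infty(P_f)$ is the PMEPR of the coset when the $w_l$ may take arbitrary real values. We prove our bounds for all equimodular polynomials, so they persist when a fixed phase shift is applied to each subcarrier.

We recall the Rudin--Shapiro recursion \cite{Rudin1959}. Put $P_0=Q_0=1$ and
\[
P_{l+1}=(P_l+z_lQ_l)/\sqrt2,\qquad Q_{l+1}=(P_l-z_lQ_l)/\sqrt2 .
\]
Then $|P_m|^2+|Q_m|^2=2$ on $\T^m$, and $P_m=P_f$ for the Golay representative $f=\frac q2\sum_{l=0}^{m-2}x_lx_{l+1}$. Hence
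\begin{equation}
\label{eqn:golay}
\gamma_q(m)\le\Gamma_\infty(P_m)\le2 .
\end{equation}

\subsection{First-Degree Functions}

\begin{definition}
A \emph{first-degree function} on $\T^r$ is a real-valued Laurent polynomial in which each variable occurs only with exponents $-1,0,1$. Its constant term is called its \emph{mean} and is denoted by $\mean h$.
\end{definition}

If $P$ is multi-affine, then $|P|^2$ is a first-degree function with mean $\|P\|^2$. The mean of $h$ is its average over $\T^r$ and also its average over $\U_q^r$.

Fixing the value of $z_l$ turns $h$ into a first-degree function of the other variables, whose mean is
\begin{equation}
\label{eqn:step}
\mean h+\Re(g_lz_l).
\end{equation}
Here $g_l$ is twice the coefficient of $z_l$ in $h$. If $h\ge0$ on $\T^r$, then (\ref{eqn:step}) is nonnegative for all $z_l\in\T$, so $|g_l|\le\mean h$.

\section{The Smallest PMEPR for Unrestricted Phases}
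\label{sec:torus}

The following lemma is the basis of our approach.

\begin{lemma}
\label{lem:two}
If $h$ and $h'$ are first-degree functions on $\T^r$, then some $z\in\T^r$ satisfies both $h(z)\ge\mean h$ and $h'(z)\ge\mean{h'}$.
\end{lemma}
\begin{IEEEproof}
By (\ref{eqn:step}), the values of the first variable that do not decrease the mean of $h$ include a closed half-circle. The same is true for $h'$. Two closed half-circles always meet. Fix the variable at a common point and use induction on $r$.
\end{IEEEproof}

\begin{theorem}
\label{thm:torus}
Let $P=A+z_0B$, where $A$ and $B$ are multi-affine in $z_1,\dots,z_{m-1}$. Then
\[
\max_{\T^m}|P|\ge\|A\|+\|B\|.
\]
In particular, the minimum of $\Gamma_\infty(P)$ over all equimodular polynomials is exactly $2$.
\end{theorem}
\begin{IEEEproof}
Lemma \ref{lem:two}, applied to $|A|^2$ and $|B|^2$, gives a point at which $|A|\ge\|A\|$ and $|B|\ge\|B\|$. Choose $z_0$ so that $|A+z_0B|=|A|+|B|$ at this point. If $P$ is equimodular, then $\|A\|=\|B\|=1/\sqrt2$, so $\Gamma_\infty(P)\ge2$. By (\ref{eqn:golay}), equality holds for $P_m$.
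\end{IEEEproof}

The theorem also determines the Sidon constant of the set of multi-affine monomials.

\begin{corollary}
Every multi-affine polynomial in $m$ variables satisfies
\[
\sum_x|p_x|\le2^{(m-1)/2}\max_{\T^m}|P|,
\]
and the constant is best possible.
\end{corollary}
\begin{IEEEproof}
By the Cauchy--Schwarz inequality the left-hand side is at most $2^{(m-1)/2}(\|A\|+\|B\|)$. Equality in the corollary holds for $P_m$.
\end{IEEEproof}

In Section \ref{sec:uniform} we shall need the following variant.

\begin{lemma}
\label{lem:pair}
Let $p(z,z')=p_{00}+p_{10}z+p_{01}z'+p_{11}zz'$. Then
\[
\max_{\T^2}|p|\ge\sqrt{|p_{00}|^2+|p_{11}|^2}+\sqrt{|p_{10}|^2+|p_{01}|^2}.
\]
\end{lemma}
\begin{IEEEproof}
For real $\varphi,\chi,\psi$ we have
\[
\Re\big(\ee^{\ii(\psi-\varphi-\chi)}p(\ee^{2\ii\varphi},\ee^{2\ii\chi})\big)
=\Re\big(\alpha\ee^{\ii(\varphi+\chi)}\big)+\Re\big(\alpha'\ee^{\ii(\varphi-\chi)}\big),
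\]
where $\alpha=p_{11}\ee^{\ii\psi}+\overline{p_{00}}\ee^{-\ii\psi}$ and $\alpha'=p_{10}\ee^{\ii\psi}+\overline{p_{01}}\ee^{-\ii\psi}$. The maximum over $\varphi$ and $\chi$ is $|\alpha|+|\alpha'|$. Both $|\alpha|^2$ and $|\alpha'|^2$ are first-degree functions of $\ee^{2\ii\psi}$, and their means are the two radicands. Now apply Lemma \ref{lem:two}.
\end{IEEEproof}

\section{Lower Bounds for Finite Alphabets}
\label{sec:finite}

When the phases are restricted, the common point of the two half-circles need not be admissible. We give two ways of controlling the resulting loss. Both use the elementary inequality
\begin{equation}
\label{eqn:align}
\max_{z\in\U_q}|a+zb|^2\ge|a|^2+|b|^2+2|a||b|\cos\frac\pi q ,
\end{equation}
which remains true if $\U_q$ is rotated.

\subsection{A Bound for Moderate Lengths}

On $\Sigma_q$ the variable $z_{m-1}$ is unrestricted, and once $z_{l+1}$ is known there are $2q$ choices for $z_l$. This suggests fixing the variables in descending order.

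\begin{theorem}
\label{thm:moderate}
Let $m\ge2$ and let $P$ be equimodular. Then
\[
\Gamma_q(P)\ge\Big(1+\cos\frac\pi{2q}\Big)\Big(\cos\frac\pi{2q}\Big)^{m-2}.
\]
\end{theorem}
\begin{IEEEproof}
Write $P=A+z_0B$ and $c=\cos(\pi/2q)$. We fix $z_{m-1},\dots,z_1$ in turn and follow the means $N_A$ and $N_B$ of $|A|^2$ and $|B|^2$. Initially $N_A=N_B=1/2$. As in Lemma \ref{lem:two}, choose $z_{m-1}\in\T$ so that neither mean decreases.

Now let $1\le l\le m-2$. Fixing $z_l$ multiplies the two means by $1+\Re(az_l)$ and $1+\Re(bz_l)$, for some $a,b$ with $|a|,|b|\le1$. The admissible values of $z_l$ form a rotated copy of $\U_{2q}$. One of them satisfies
\[
|\Re((a-b)z_l)|\le|a-b|\sin\frac\pi{2q}\le2\sin\frac\pi{2q}.
\]
Replacing it by its negative if necessary, we also have $\Re((a+b)z_l)\ge0$. The product $N_AN_B$ is then multiplied by
\[
\Big(1+\tfrac12\Re((a+b)z_l)\Big)^2-\Big(\tfrac12\Re((a-b)z_l)\Big)^2\ge c^2 .
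\]
In particular both means stay positive. When $z_1$ has been fixed, we have $|A||B|\ge c^{m-2}/2$. By (\ref{eqn:align}) with $2q$ in place of $q$, some admissible $z_0$ gives
\[
|P|^2\ge2(1+c)|A||B|\ge(1+c)c^{m-2}.
\]
\end{IEEEproof}

\subsection{A Bound for Large Lengths}

The loss in Theorem \ref{thm:moderate} is of order $m/q^2$. It can be reduced considerably by working on $\U_q^m$, where the variables can be fixed in any order.

\begin{theorem}
\label{thm:main}
Let $q\ge4$ and let $P$ be equimodular. Then
\[
K_q(P)\ge1+\cos\frac\pi q\Big(1-2H_{m-1}\sin^2\frac\pi q\Big)\ge2-\frac{\pi^2(2\ln m+3)}{q^2}.
\]
\end{theorem}

Together with Lemma \ref{lem:coset} and (\ref{eqn:golay}), this proves (\ref{eqn:main}). The theorem follows from the next lemma, which we state in the generality needed later.

\begin{lemma}
\label{lem:round}
Let $q\ge4$, $s=\sin(\pi/q)$, $0<c\le1$, and $K>0$. Let $\sigma$ and $\delta$ be first-degree functions in $r\ge0$ variables that satisfy
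\[
|\delta|\le\sigma\qquad\text{and}\qquad\sigma+c\sqrt{\sigma^2-\delta^2}\le K
\]
on $\U_q^r$. Then
\[
(1+c)\mean\sigma-K\le c\Big(\frac{\mean\delta^2}{K}+2s^2H_r\mean\sigma\Big).
\]
\end{lemma}
\begin{IEEEproof}
We construct a random point of $\U_q^r$, one coordinate at a time. Suppose that $t\ge1$ variables are still free, and let $\bar\sigma$ and $\bar\delta$ be the current means. By (\ref{eqn:step}), fixing a free variable $z_l$ changes $\bar\delta$ by $\Re(g_lz_l)$.

Since $q\ge4$, the functions $z_l$ and $\overline{z_l}$, taken over the free variables, are orthonormal on $\U_q^t$. On this set we have $\delta^2\le\sigma^2\le K\sigma$. Bessel's inequality therefore gives
\[
\frac12\sum_l|g_l|^2\le K\bar\sigma .
\]
Choose a free variable with $|g_l|^2\le2K\bar\sigma/t$, and choose $u\in\U_q$ with $|\Re(g_lu)|\le s|g_l|$. Put $z_l=u$ or $z_l=-u$, each with probability $1/2$.

Under this rule $\bar\sigma$ and $\bar\delta$ are martingales, and the step with $t$ free variables increases $\E\bar\delta^2$ by at most $2Ks^2\mean\sigma/t$. At the final point we thus have
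\begin{equation}
\label{eqn:final}
\E\sigma=\mean\sigma,\qquad\E\delta^2\le\mean\delta^2+2Ks^2H_r\mean\sigma .
\end{equation}

The hypothesis implies $c^2(\sigma^2-\delta^2)\le(K-\sigma)^2$ on $\U_q^r$, which can be written as
\[
\big((1+c)\sigma-K\big)\big(K-(1-c)\sigma\big)\le c^2\delta^2 .
\]
The second factor is at least $cK$, because $\sigma\le K$. Hence $(1+c)\sigma-K\le c\delta^2/K$. Take expectations and use (\ref{eqn:final}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Write $P=A+z_0B$ and put $\sigma=|A|^2+|B|^2$ and $\delta=|A|^2-|B|^2$. Then $\mean\sigma=1$, $\mean\delta=0$, and $\sqrt{\sigma^2-\delta^2}=2|A||B|$. By (\ref{eqn:align}), Lemma \ref{lem:round} applies with $r=m-1$, $c=\cos(\pi/q)$, and $K=K_q(P)$. This gives the first inequality. For the second, use $\cos\varphi\ge1-\varphi^2/2$, $\sin\varphi\le\varphi$, and $H_{m-1}\le1+\ln m$.
\end{IEEEproof}

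\section{Lower Bounds That Do Not Depend on the Length}
\label{sec:uniform}

For fixed $q$ the preceding bounds eventually become trivial as $m$ grows. We now supplement them by studying
\[
Z(P)=\int_{\T^m}|P|^4 .
\]
The \emph{multivariate merit factor} of $f$ is $1/(Z(P_f)-1)$; see \cite{Gulliver2005}, \cite{Parker2005}. For the Golay representatives it tends to $3$.

Recall that the ordinary merit factor of a word is the reciprocal of $\int_0^1|S|^4/n^2-1$. The two notions are related as follows.

\begin{lemma}
\label{lem:moment}
Let $P$ be equimodular. The average of $|P|^4$ over the points (\ref{eqn:param}), with $w$ and $\theta$ uniformly distributed, equals $Z(P)$. Consequently $\Gamma_q(P)\ge Z(P)$.
\end{lemma}
\begin{IEEEproof}
The exponents that occur in $|P|^4$ and $|P|^2$ lie in $\{-2,\dots,2\}^m$. The average of $z^a$ vanishes unless $q$ divides every $a_l$ and $\sum_la_l2^l=0$. If $q\ge4$, this forces $a=0$. If $q=2$, then $a/2\in\{-1,0,1\}^m$. The highest nonzero digit would outweigh all the others, so again $a=0$. Thus $|P|^4$ and $|P|^2$ have averages $Z(P)$ and $1$. Finally, $|P|^4\le\Gamma_q(P)|P|^2$ on $\Sigma_q$.
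\end{IEEEproof}

We also need a numerical estimate. Let
\[
b_{N,t}=\binom Nt\Big(\frac79\Big)^t\Big(\frac29\Big)^{N-t},\qquad b_N=\max_tb_{N,t}.
\]
Convolution with a probability distribution cannot increase a maximum, so $b_N$ is nonincreasing in $N$. We have $b_1=7/9$, $b_2=49/81$, and $b_4<0.42$.

\begin{lemma}
\label{lem:binom}
Let $N\ge1$ and $\tau=7N/9-1/2$. Then
\begin{equation}
\label{eqn:tilt}
\binom Nt2^{-t}\le7^{7N/9-t}\,b_{N,t}\qquad(0\le t\le N)
\end{equation}
and
\[
\sum_{t>\tau}\binom Nt2^{-t}(t-\tau)\le0.81\,b_N .
\]
\end{lemma}
\begin{IEEEproof}
The left-hand side of (\ref{eqn:tilt}) equals $(9/2)^N7^{-t}b_{N,t}$, and $(9/2)^9<7^7$. The positive values of $t-\tau$ are $y,y+1,\dots$ for some $y\in(0,1]$. By (\ref{eqn:tilt}), the sum is at most
\[
\sqrt7\,b_N\sum_{j\ge0}(y+j)7^{-y-j}=\frac{7^{5/3}}6\,b_N\Big(y+\frac16\Big)7^{-(y+1/6)}
\le\frac{7^{5/3}}{6\ee\ln7}\,b_N ,
\]
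and the last constant is less than $0.81$.
\end{IEEEproof}

\subsection{The Merit Factor of a Coset}

The integration by parts in the next proof is familiar from fourth moment theorems for eigenfunctions of diffusion operators; see \cite{Ledoux2012}.

\begin{theorem}
\label{thm:merit}
Every equimodular polynomial satisfies $Z(P)>7/6$. Hence every function $f:\{0,1\}^m\to\Z_q$ has multivariate merit factor less than $6$. Moreover every coset of $\RM_q(1,m)$ has PMEPR greater than $7/6$ and contains a word with merit factor less than $6$.
\end{theorem}
\begin{IEEEproof}
The coefficient of $z^a$ in $|P|^2$ has modulus $2^{-m}$ for each $a\in\{-1,1\}^m$. Hence $Z(P)\ge1+2^{-m}$, which settles the cases $m\le2$.

Let $m\ge3$ and $N=m+1$, and define
\[
R(\varphi_0,\dots,\varphi_m)=\sqrt2\,\Re\Big(\ee^{\ii(\varphi_m-\varphi_0-\cdots-\varphi_{m-1})}P(\ee^{2\ii\varphi_0},\dots,\ee^{2\ii\varphi_{m-1}})\Big).
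\]
The frequencies of $R$ are the vectors in $\{-1,1\}^N$, and every coefficient has modulus $2^{-N/2}$. Integrating first over $\varphi_m$ gives
\[
\int R^2=1,\qquad M:=\int R^4=\tfrac32Z(P).
\]

The frequencies of $R^2$ lie in $\{-2,0,2\}^N$. Let $\nu_t$ be the sum of the squared moduli of its coefficients at the frequencies with exactly $t$ nonzero entries. Then $\nu_0=1$ and $\sum_t\nu_t=M$. There are $\binom Nt2^t$ such frequencies, and each coefficient is a sum of $2^{N-t}$ terms of modulus $2^{-N}$. Therefore
\begin{equation}
\label{eqn:nu}
\nu_t\le\binom Nt2^{-t}.
\end{equation}

Let $\partial_l$ denote differentiation with respect to $\varphi_l$. Since $\partial_l^2R=-R$, we have
\[
\int\big(\partial_l(R^2)\big)^2=\frac43\int\partial_l(R^3)\,\partial_lR=\frac43M .
\]
Summing over $l$ and using Parseval's identity gives $\sum_tt\nu_t=NM/3$.

Put $\tau=7N/9-1/2$, so that $\tau>N/3$. If $M\le7/4$, then
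\[
\sum_{t\ge1}(t-\tau)\nu_t=\tau-\Big(\tau-\frac N3\Big)M\ge\frac{7N}{12}-\frac{3\tau}4=\frac38 .
\]
By (\ref{eqn:nu}) and Lemma \ref{lem:binom}, the left-hand side is at most $0.81\cdot0.42<3/8$. This contradiction shows that $M>7/4$, that is, $Z(P)>7/6$. The statements about cosets follow from Lemmas \ref{lem:coset} and \ref{lem:moment}.
\end{IEEEproof}

\subsection{Nonbinary Alphabets}

For a vector $a$ with entries in $\{0,1,2\}$, let $t(a)$ be the number of its entries that differ from $1$. Write $[P^2]_a$ for the coefficient of $z^a$ in $P^2$, and put
\[
\omega_t=\sum_{t(a)=t}\big|[P^2]_a\big|^2 .
\]
If $P$ is equimodular, the count that led to (\ref{eqn:nu}) gives
\begin{equation}
\label{eqn:omega}
\sum_t\omega_t=Z(P),\qquad\omega_t\le\binom mt2^{-t}.
\end{equation}

\begin{theorem}
\label{thm:nonbinary}
Let $q\ge4$, let $c=\cos(\pi/q)$, and let $P$ be equimodular. Then
\[
K_q(P)\ge\frac{3+(1+c)^2}{4+c}>\frac54 .
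\]
\end{theorem}
\begin{IEEEproof}
Write $Z=Z(P)$. By (\ref{eqn:omega}) and Lemma \ref{lem:binom},
\[
\sum_t\Big(t-\frac{7m}9\Big)\omega_t\le0.81\,b_m-\frac Z2<0 .
\]
Here we used $Z>7/6$ for $m\ge2$ and $Z=3/2$ for $m=1$. If $P=A_l+z_lB_l$ with $A_l,B_l$ free of $z_l$, then $\sum_tt\omega_t=\sum_l\int(|A_l|^4+|B_l|^4)$. Hence some $l$ satisfies $\int(|A_l|^4+|B_l|^4)\le7Z/9$.

Put $\sigma=|A_l|^2+|B_l|^2$ and $y=2|A_l||B_l|$. Since $Z=\int(\sigma^2+y^2/2)$ and $|A_l|^4+|B_l|^4=\sigma^2-y^2/2$, we obtain
\begin{equation}
\label{eqn:spread}
\int(4y^2-\sigma^2)\ge0 .
\end{equation}
As $q\ge4$, this integral equals the average over $\U_q^{m-1}$.

Let $K=K_q(P)$. On $\U_q^{m-1}$ we have $y\le\sigma$ and, by (\ref{eqn:align}), $\sigma+cy\le K$. Put $\sigma_0=K/(1+c)$, and let $L$ be the decreasing affine function with $L(\sigma_0)=3\sigma_0^2$ and $L(K)=-K^2$. We claim that $4y^2-\sigma^2\le L(\sigma)$ on $\U_q^{m-1}$. If $\sigma\le\sigma_0$, the left-hand side is at most $3\sigma_0^2\le L(\sigma)$. If $\sigma_0\le\sigma\le K$, it is at most $4(K-\sigma)^2/c^2-\sigma^2$, a convex function that agrees with $L$ at both endpoints.

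Averaging and using (\ref{eqn:spread}) gives $L(1)\ge0$. The zero of $L$ is $K(4+c)/(3+(1+c)^2)$, which proves the first inequality. The bound increases with $c$ and exceeds $1.256$ for $c=1/\sqrt2$.
\end{IEEEproof}

\subsection{Large Alphabets}

We finally combine the two methods. All but a few variables are fixed at random. The estimate (\ref{eqn:omega}) then shows that the remaining polynomial is not too unbalanced, so that Lemma \ref{lem:round} can be applied with a loss that does not involve $m$.

\begin{theorem}
\label{thm:large}
As $q\to\infty$, uniformly over all $m$ and all equimodular $P$,
\[
K_q(P)\ge1+\sqrt{1-(7/9)^4}-o(1).
\]
In particular, for all sufficiently large $q$ we have $\gamma_q(m)>1.79$ for every $m$.
\end{theorem}
\begin{IEEEproof}
We may assume that $K:=K_q(P)\le2$ and, by Theorem \ref{thm:main}, that $m>q\ge6$. The averages of $|P|^2$ and $|P|^4$ over $\U_q^m$ are $1$ and $Z(P)$, so $1\le K$ and $Z(P)\le2$. Put $k=q$ and $\lambda=\sqrt k$, and fix $\rho$ with $7/9<\rho<1$.

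Choose a set $I$ of $k$ indices uniformly at random. Fix the variables outside $I$ independently and uniformly in $\U_q$. This leaves a multi-affine polynomial $Q=\sum_xd_xz^x$ in $k$ variables. Put $\mu=\|Q\|^2$, so that $\mu\le K$ and $\E\mu=1$.

When $\mu>0$, let $Y$ be an auxiliary random vector in $\{-1,1\}^I$ that takes the value $(2x_l-1)_{l\in I}$ with probability $|d_x|^2/\mu$. Let $C$ be its matrix of second moments, and put
\[
\beta=\frac1k\max_{v\in\{-1,1\}^I}\sqrt{v^{\mathsf T}Cv}.
\]
When $\mu=0$, put $\beta=0$.

\emph{Step 1: $\beta$ rarely exceeds $\rho$.} Suppose that $\mu>0$, let $v$ attain the maximum, and define
\[
Q_v=\sum_xd_x\exp\Big(\frac\lambda k\sum_{l\in I}v_l(2x_l-1)\Big)z^x .
\]
The average of $\|Q_v\|^2$ and $\|Q_{-v}\|^2$ is $\mu$ times the expectation of $\cosh(2\lambda\,v\cdot Y/k)$. The function $\cosh\sqrt u$ is convex for $u\ge0$, so this average is at least $\mu\cosh(2\lambda\beta)$. Changing the sign of $v$ if necessary, we obtain
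\[
\|Q_v^2\|^2\ge\|Q_v\|^4\ge\tfrac14\mu^2\ee^{4\lambda\beta}.
\]
The coefficient of $z^a$ in $Q_v^2$ is $[Q^2]_a$ times a positive factor that is at most $\ee^{2\lambda t(a)/k}$. Therefore
\[
\tfrac14\mu^2\ee^{4\lambda\beta}\le\sum_{a\in\{0,1,2\}^I}\big|[Q^2]_a\big|^2\ee^{4\lambda t(a)/k},
\]
and this also holds when $\mu=0$.

Monomials with exponents in $\{0,1,2\}$ are orthonormal on powers of $\U_q$. For given $I$, the expectation of the right-hand side is therefore
\[
\sum_{a\in\{0,1,2\}^m}\big|[P^2]_a\big|^2\ee^{4\lambda t(a_I)/k},
\]
where $a_I$ is the restriction of $a$ to $I$. Hoeffding's bound for sampling without replacement \cite{Hoeffding1963} states that $\E\,\ee^{ut(a_I)}\le\exp(uk\,t(a)/m+u^2k/8)$ for real $u$. Taking $u=4\lambda/k$, we find
\[
\E\,\mu^2\ee^{4\lambda(\beta-7/9)}\le4\ee^2\sum_t\omega_t\,\ee^{4\lambda(t-7m/9)/m}.
\]

The terms of the last sum with $t<7m/9$ contribute at most $Z(P)\le2$. Since $4\lambda/m\le\ln7$, the inequalities (\ref{eqn:tilt}) and (\ref{eqn:omega}) show that the other terms contribute at most $\sum_tb_{m,t}=1$. By the Cauchy--Schwarz inequality,
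\begin{equation}
\label{eqn:rare}
\big(\E\,\mu\mathbf 1_{\beta>\rho}\big)^2\le\E\,\mu^2\mathbf 1_{\beta>\rho}\le12\,\ee^{2-4\lambda(\rho-7/9)}=o(1).
\end{equation}

\emph{Step 2: a weakly correlated pair.} Suppose that $\mu>0$ and $\beta\le\rho$. We claim that $|C_{jl}|\le\rho^2$ for some $j\ne l$.

Otherwise all entries of $C$ exceed $\rho^2>1/2$ in modulus. Fix $h\in I$ and let $v_j$ be the sign of $C_{hj}$. If $v_jv_lC_{jl}<0$ for some $j,l$, then $Y_h-v_jY_j-v_lY_l$ has second moment less than $3-1-1-1=0$, which is impossible. Hence $v_jv_lC_{jl}>\rho^2$ for all $j,l$. This contradicts $\beta\le\rho$ and proves the claim.

\emph{Step 3: the bound on $\mu$.} For such a pair write $Q=Q_{00}+Q_{10}z_j+Q_{01}z_l+Q_{11}z_jz_l$, and put
\begin{align*}
\sigma&=|Q_{00}|^2+|Q_{11}|^2+|Q_{10}|^2+|Q_{01}|^2,\\
\delta&=|Q_{00}|^2+|Q_{11}|^2-|Q_{10}|^2-|Q_{01}|^2 .
\end{align*}
Then $\mean\sigma=\mu$ and $\mean\delta=\mu C_{jl}$.

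Let $\kappa=(1+\cos(\pi/q))/2$. The right-hand side of (\ref{eqn:align}) is at least $\kappa(|a|+|b|)^2$. Applying this to $z_j$ and then to $z_l$ shows that $|Q|^2\le K':=K/\kappa^2$ whenever $z_j,z_l\in\T$ and the other variables lie in $\U_q$. Lemma \ref{lem:pair} now gives $\sigma+\sqrt{\sigma^2-\delta^2}\le K'$ on $\U_q^{k-2}$.

We apply Lemma \ref{lem:round} with $c=1$. In terms of $\eta=\mu/K'\in[0,1]$, it yields
\[
1-2\eta+\rho^4\eta^2\ge-2H_k\sin^2(\pi/q)=-o(1).
\]
On $[0,1]$ the left-hand side has derivative at most $-2(1-\rho^4)$ and vanishes at $1/(1+\sqrt{1-\rho^4})$. Hence
\[
\mu\le\frac{K}{1+\sqrt{1-\rho^4}}+o(1)\qquad\text{whenever }\beta\le\rho .
\]
Combining this with (\ref{eqn:rare}) and $\E\mu=1$ gives $K\ge1+\sqrt{1-\rho^4}-o(1)$. None of the error terms depends on $m$ or $P$, and $\rho$ may be taken arbitrarily close to $7/9$.
\end{IEEEproof}

\section{Examples}
\label{sec:examples}

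\begin{example}
By Theorem \ref{thm:moderate}, every coset of length $64$ has PMEPR greater than $1.83$ for $q=8$ and greater than $1.95$ for $q=16$. At length $1024$ and $q=16$ the bound exceeds $1.91$. In the last case no choice of representative and no choice of phase shifts can improve on the value $2$ by as much as $0.2$ dB.
\end{example}

\begin{example}
On $\T^2$ we have
\begin{equation}
\label{eqn:P2}
|P_2(z_0,z_1)|^2=1+\Im(z_0)\Im(z_1).
\end{equation}
If $q\equiv2\pmod4$, then $K_q(P_2)=1+\cos^2(\pi/q)$, as found in \cite{Schmidt2006}. So an error of order $q^{-2}$ is unavoidable in Theorem \ref{thm:main}. For $q=2$, maximizing $1+|\sin\varphi\sin2\varphi|$ gives $\Gamma_2(P_2)=1+4/(3\sqrt3)\approx1.770$, while Theorem \ref{thm:moderate} gives approximately $1.707$.
\end{example}

\begin{example}
The conjecture in \cite{Schmidt2006} is first stated in the stronger form $K_4(P_f)\ge2$, and the bound on the PMEPR is deduced from it. This stronger form fails for $q=8$. Take $f=4x_0x_1+x_0+x_1$. Then $P_f(z)=P_2(\xi z_0,\xi z_1)$, and (\ref{eqn:P2}) gives $K_4(P_f)=3/2$, although the coset has PMEPR $2$. Theorem \ref{thm:nonbinary} shows that $K_4(P)>5/4$ always holds. This strengthens the inequality $K_4>1$ of \cite{Riera2006} by a margin that is independent of $m$.
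\end{example}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that the value $2$, at which the known constructions of cosets stop, is essentially the optimum. It is the exact optimum for unrestricted phases, and $\gamma_q(m)\to2$ whenever $q/\sqrt{1+\ln m}\to\infty$. For a fixed alphabet, a code whose PMEPR tends to $1$ cannot contain a single complete coset of $\RM_q(1,m)$.

Several questions remain open. The conjecture that $\gamma_q(m)=2$ for a fixed multiple $q$ of $4$ and all $m$ is not settled by our results. A first step would be to remove the logarithm from (\ref{eqn:main}), which would raise the constant in Theorem \ref{thm:large} to $2$. We also do not know whether the Golay cosets are, up to linear phase shifts, the only cases of equality in the bound $\Gamma_\infty\ge2$. Finally, the largest limiting value of the multivariate merit factor lies between $3$ and $6$, and it would be interesting to determine it.

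\end{document}
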